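\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\1{{\bf 1}}
\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\sA{{\cal A}}
\def\sL{{\cal L}}
\def\bR{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\wt{\widetilde}
\def\eps{\varepsilon}

\begin{document}
\allowdisplaybreaks

\title{\Large \bf A Short Proof of the Heat Kernel Estimates for
$\Delta+\Delta^{\alpha/2}$ in $C^{1,1}$ Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\ge 1$ and $\alpha\in(0,2)$. Chen, Kim and Song proved sharp
two-sided estimates, uniform in $a\in(0,M]$, for the Dirichlet heat kernel
of $\Delta+a^\alpha\Delta^{\alpha/2}$ in $C^{1,1}$ open subsets of $\bR^d$
that may be unbounded or disconnected. We give a short proof of their
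theorem in full. It rests on two explicit radial barriers and the
Cameron--Martin formula. It uses no Harnack inequality, no earlier heat
kernel estimate for the mixed operator in $\bR^d$ or for the Laplacian in a
domain, and no perturbation theory for eigenvalues.
\end{abstract}

\bigskip
\noindent {\bf AMS 2020 Mathematics Subject Classification}: Primary
60J35, 47G20, 60J76; Secondary 35K08

\bigskip\noindent
{\bf Keywords and Phrases}: Laplacian, fractional Laplacian, Dirichlet heat
kernel, barrier, Cameron--Martin formula, L\'evy system

\section{Introduction}

The sum of a Brownian motion and an independent symmetric stable process is
a basic example of a Markov process that both diffuses and jumps. When it
is killed outside a smooth open set, both mechanisms are visible in its
transition density. The diffusion sets the rate of decay at the boundary,
while the jumps set the decay at long range and connect the components of
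the set.

For Brownian motion in $C^{1,1}$ domains, sharp Dirichlet heat kernel
estimates are due to Davies \cite{D} and Zhang \cite{Z}; see also Cho
\cite{Ch}. For stable processes they are due to Chen, Kim and Song
\cite{CKS0}, who then treated the sum of the two processes in \cite{CKS}.
That result was extended to subordinate Brownian motions with Gaussian
components in \cite{CKS2, BK}, and by Wang to subordinate diffusions
\cite{W1} and to Lipschitz open sets \cite{W2}. The purpose of this paper
is to give an elementary proof of the main theorem of \cite{CKS}.

We first fix the notation. Let $d\ge1$ and $\alpha\in(0,2)$. Let $W$ be a
Brownian motion in $\bR^d$ with generator $\Delta$, and let $Y$ be an
independent L\'evy process with characteristic exponent $|\xi|^\alpha$. For
$a>0$, the process $X^a=W+aY$ has generator
$\sL^a=\Delta+a^\alpha\Delta^{\alpha/2}$, where
$$
\Delta^{\alpha/2}f(z)=\frac{\sA}{2}\int_{\bR^d}
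\frac{f(z+\xi)+f(z-\xi)-2f(z)}{|\xi|^{d+\alpha}}\,d\xi
$$
and $\sA=\sA(d,\alpha)>0$. Its jump kernel is
$J^a(u,v)=a^\alpha\sA|u-v|^{-d-\alpha}$. For an open set $V$, let
$\tau^a_V$ be the first exit time from $V$, let $p^a_V(t,x,y)$ be the
transition density of $X^a$ killed at $\tau^a_V$, and put
$\delta_V(x)={\rm dist}(x,V^c)$. If $V$ is bounded, $\lambda_1^{a,V}$ is
the smallest eigenvalue of $-\sL^a$ in $V$ with zero exterior condition.

For $d\ge2$, an open set $D$ is $C^{1,1}$ with characteristics
$(R,\Lambda)$ if each $Q\in\partial D$ is the origin of orthonormal
coordinates $(\wt y,y_d)$ in which
$D\cap B(0,R)=\{y\in B(0,R): y_d>\phi(\wt y)\}$. Here $\phi(0)=0$,
$\nabla\phi(0)=0$, and $\nabla\phi$ is bounded by $\Lambda$ and
$\Lambda$-Lipschitz. For $d=1$, we require $D$ to be a union of intervals
whose lengths and mutual distances are at least $R$. We denote by $D(x)$
the component of $D$ containing $x$, and write $x\sim y$ if $D(x)=D(y)$. We
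assume that, for some $\lambda_0\ge1$,
\begin{equation}\label{e:path}
\hbox{any two points $x\sim y$ are joined by a curve in $D$ of length at most }
\lambda_0|x-y|.
\end{equation}
(In \cite{CKS} this is required when $\delta_D(x)\wedge\delta_D(y)\ge r$,
for every $r\in(0,r_0)$, which is the same condition.) Set
$$
h^a_C(t,x,y):=\left(1\wedge\frac{\delta_D(x)}{\sqrt t}\right)
\left(1\wedge\frac{\delta_D(y)}{\sqrt t}\right)
\left(\1_{\{x\sim y\}}\,t^{-d/2}e^{-C|x-y|^2/t}
+t^{-d/2}\wedge\frac{a^\alpha t}{|x-y|^{d+\alpha}}\right).
$$
The following is \cite[Theorem 1.3]{CKS}. Here and below, the dependence of
constants on $d$ and $\alpha$ is suppressed.

\begin{thm}\label{t:main}
Let $D$ be a $C^{1,1}$ open set in $\bR^d$ with characteristics
$(R,\Lambda)$ that satisfies \eqref{e:path}, and let $M,T>0$. There are
constants $C_1,C_2,C_3\ge1$ such that the following hold for all
$a\in(0,M]$ and $x,y\in D$.
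\begin{description}
\item{\rm (i)} For $0<t\le T$,
$$
C_1^{-1}h^a_{C_2}(t,x,y)\le p^a_D(t,x,y)\le C_1h^a_{1/C_2}(t,x,y).
$$
\item{\rm (ii)} If $D$ is bounded and connected, then for $t\ge T$,
$$
C_3^{-1}e^{-t\lambda_1^{a,D}}\le\frac{p^a_D(t,x,y)}{\delta_D(x)\delta_D(y)}
\le C_3e^{-t\lambda_1^{a,D}}.
$$
\item{\rm (iii)} Let $D$ be bounded and disconnected, and let $t\ge T$.

{\rm (a)} If $x\sim y$, then
$$
C_3^{-1}e^{-t\lambda_1^{a,D(x)}}\le\frac{p^a_D(t,x,y)}{\delta_D(x)\delta_D(y)}
\le C_3\left(e^{-t\lambda_1^{a,D(x)}}
+\big(1\wedge (a^\alpha t)\big)e^{-t\lambda_1^{a,D}}\right).
$$
{\rm (b)} If $x\not\sim y$, then
$$
C_3^{-1}a^\alpha t\,e^{-t(\lambda_1^{a,D(x)}\vee\lambda_1^{a,D(y)})}
\le\frac{p^a_D(t,x,y)}{\delta_D(x)\delta_D(y)}
\le C_3\big(1\wedge (a^\alpha t)\big)e^{-t\lambda_1^{a,D}}.
$$
\end{description}
The constants $C_1,C_2$ depend only on $R,\Lambda,\lambda_0,M,T$, and $C_3$
depends only on these and on the diameter of $D$.
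\end{thm}

The proof in \cite{CKS} draws on four substantial results: the two-sided
estimates for $X^a$ in $\bR^d$ \cite{CK, SV}, the lower bound for killed
Brownian motion \cite{Ch, Z}, the exit estimates behind the boundary
Harnack principle of \cite{CKSV}, and the continuity in $a$ of the first
eigenvalue and eigenfunction \cite{CS}. The papers \cite{CKS2, BK} follow
the same scheme for small times. The exit estimates are obtained in
\cite{W1} from a resurrection formula and the box method, and \cite{W2}
uses Carleson estimates and the parabolic Harnack inequality. These later
papers cover more general processes, but their estimates are stated for one
process at a time and do not track the degeneration as $a\to0$.

We use none of these results. A change of scale makes $a$ small and the
boundary nearly flat, and the proof then has three steps.
\begin{itemize}
\item A smooth subsolution in a ball carries the process away from the
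boundary. A Cameron--Martin shift of $W$ then moves it along a curve in
$D$. This gives the Gaussian lower bound with no subordination and no
chaining of kernel estimates.
\item A supersolution outside a ball gives one stopping-time inequality,
which adds a boundary factor to an upper bound and preserves its form. The
form includes the indicator $\1_{\{x\sim y\}}$, so points in different
components need no separate boundary analysis.
\item For large times the kernel is comparable to a kernel of rank one, and
taking operator norms identifies the time factor. No eigenfunctions are
needed, and uniformity in $a$ is automatic.
\end{itemize}

The individual devices have precedents. The subsolution is Hopf's classical
one; see \cite[Lemma 2.2]{BMS} for mixed operators. Supersolutions that
correct the distance function by a higher power of it appear in \cite{CKSV}
and, in radial form, in \cite[Section 4]{AAC}; see also the exterior-ball
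barrier used in \cite[Lemma 2.1]{BMS}. Ours is a variant that can be
checked in a few lines. Lemma \ref{l:tube} is the classical shift
inequality for symmetric sets in Gaussian space (see \cite{LS}), applied to
$W+aY$. Splitting an exit distribution into a near and a far part goes back
to \cite{CKS0, BGR}, and doing so once in each variable is done in
\cite{CKS2}. The one-jump lower bound and the deduction of (iii) from (ii)
follow \cite{CKS}.

\medskip

From now on we drop the superscript $a$ when no confusion can arise. We use
the standard facts that $p_V$ is symmetric, is continuous on
$(0,\infty)\times V\times V$, has the semigroup property and increases with
$V$. We extend it by zero when $x\notin V$ or $y\notin V$, and write
$p_{\bR^d}(t,x,y)=p_t(y-x)$. Apart from the strong Markov property and the
Cameron--Martin formula, we need only the following three tools.

{\it Dynkin's formula.} Let $U$ be bounded and open, and let $f$ be bounded
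and Lipschitz on $\bR^d$ and $C^2$ near $\overline U$. For $x\in U$,
$\mu\ge0$, $t>0$ and $\sigma=t\wedge\tau_U$,
\begin{equation}\label{e:dynkin}
\E_x\left[e^{\mu\sigma}f(X_\sigma)\right]
=f(x)+\E_x\int_0^\sigma e^{\mu s}(\sL f+\mu f)(X_s)\,ds.
\end{equation}
For $f\in C^2_b(\bR^d)$ this follows from It\^o's formula. It extends to
the stated class because the mollifications of $f$ converge uniformly on
$\bR^d$ and in $C^2$ near $\overline U$.

{\it The L\'evy system.} For a stopping time $\sigma$ and a Borel function
$F\ge0$ with $F(s,u,u)=0$,
\begin{equation}\label{e:levy}
\E_x\sum_{s\le\sigma}F(s,X_{s-},X_s)
=\E_x\int_0^\sigma\int_{\bR^d}F(s,X_s,v)J(X_s,v)\,dv\,ds.
\end{equation}

{\it The tail of the stable density.} By \cite[Theorem 2.1]{BG} and
scaling, the density $q_t$ of $aY_t$ satisfies
\begin{equation}\label{e:stable}
q_t(z)\le c\,a^\alpha t\,|z|^{-d-\alpha}\qquad\hbox{for } t>0,\ z\ne0.
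\end{equation}

The letters $c,c_1,c_2,\dots$ denote positive constants whose numbering
restarts in each proof. No constant depends on $a$. We write $f\asymp g$
when $f/g$ lies between two such constants.

\section{Lower bound estimate}\label{s:lb}

With $\rho=(R/2)\wedge\Lambda^{-1}$, the set $D$ has the following two
properties.
\begin{description}
\item{(G1)} For each $Q\in\partial D$ there is a unit vector $n_Q$ with
$B(Q+\rho n_Q,\rho)\subset D$ and $B(Q-\rho n_Q,\rho)\subset D^c$.
\item{(G2)} If $x,y\in D$ and $|x-y|<\rho$, then $x\sim y$.
\end{description}
Both are clear for $d=1$. For $d\ge2$, (G1) follows from
$|\phi(\wt y)|\le\Lambda|\wt y|^2/2$. For (G2), if the segment $[x,y]$
meets $\partial D$ at $Q$, then $x$ and $y$ can be moved within $D$, in the
direction $n_Q$, into $B(Q+\rho n_Q,\rho)$. Note also that if $Q$ is a
boundary point nearest to $x\in D$, then $x=Q+\delta_D(x)n_Q$, because
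$B(x,\delta_D(x))$ touches the exterior ball at $Q$.

The proof of Theorem \ref{t:main}(i) uses only (G1), (G2) and
\eqref{e:path}. We call $D$ {\it normalized} if these hold with $\rho=5$.
For $r>0$, the process $r^{-1}X^a_{r^2t}$ is a copy of $X^{a'}$ with
$a'=ar^{(2-\alpha)/\alpha}$, so
\begin{equation}\label{e:scaling}
p^a_D(t,x,y)=r^{-d}p^{a'}_{r^{-1}D}(r^{-2}t,r^{-1}x,r^{-1}y).
\end{equation}
At the end of Section \ref{s:ub}, this will reduce (i) to the case of a
normalized set, a small $a$ and one fixed time $N\ge3$. In that case the
estimates are expressed through
$$
\Psi(x):=1\wedge\delta_D(x),\qquad k(z):=(1+|z|)^{-d-\alpha},\qquad
H_b(x,y):=\1_{\{x\sim y\}}e^{-b|x-y|^2}+a^\alpha k(x-y),
$$
where $b>0$ and $x,y\in D$. We set $H_b=0$ outside $D\times D$.

Suppose that $V=U\cup U'$, where $U$ and $U'$ are open sets at positive
distance from each other. The strong Markov property at $\tau_U$ and
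\eqref{e:levy} give, for $x\in U$ and $y\in V$,
\begin{equation}\label{e:jump}
p_V(t,x,y)=p_U(t,x,y)
+\int_0^t\int_U\int_{U'}p_U(s,x,u)J(u,v)p_V(t-s,v,y)\,dv\,du\,ds.
\end{equation}
This holds for every $y\in V$, and not just almost every $y$, since the
innermost integral is bounded by $\sup_{U\times U'}J$ and is continuous in
$y$.

\begin{lemma}\label{l:hopf}
There is $a_1\in(0,1]$ with the following property. For every $t>0$ there
are $\eps=\eps(t)\in(0,1/2]$ and $C_4=C_4(t)>0$ such that, for all
$a\le a_1$ and $|z|<1$,
$$
\P_z\big(\tau_{B(0,1)}>t,\ |X_t|<1-\eps\big)\ge C_4(1-|z|).
$$
\end{lemma}

\pf Let $B=B(0,1)$ and $f(z)=e^{d(1-|z|^2)}-1$. Then $f\in C^2_b(\bR^d)$,
$1-|z|\le f(z)\le e^d$ on $B$, and $f\le0$ outside $B$. On $\partial B$ we
have $\Delta f=2d^2\ge2$. By compactness, there is $\mu>0$ such that
$\Delta f+\mu f\ge3/2$ on $B$. Choose $a_1$ with
$a_1^\alpha\|\Delta^{\alpha/2}f\|_\infty\le1/2$. Then $\sL f+\mu f\ge1$ on
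$B$. Since $f(X_{\tau_B})\le0$, \eqref{e:dynkin} gives
$$
\E_z\left[e^{\mu t}f(X_t);\,\tau_B>t\right]\ge f(z)+t\,\P_z(\tau_B>t).
$$
Take $\eps$ so small that $e^{\mu t}f\le t$ outside $B(0,1-\eps)$. Then
$$
1-|z|\le\E_z\left[e^{\mu t}f(X_t)-t;\,\tau_B>t\right]
\le e^{\mu t+d}\,\P_z\big(\tau_B>t,\ |X_t|<1-\eps\big).
$$
\qed

\begin{lemma}\label{l:tube}
For $t>0$ and $\eps\in(0,1]$ there is $C_5=C_5(t,\eps)>0$ such that the
following holds for all $a\le a_1$. If $u$ and $v$ are joined by a curve of
length $l$ whose open $\eps$-neighborhood lies in $D$, then
$$
p_D(t,u,v)\ge C_5\,e^{-l^2/(4t)}.
$$
\end{lemma}

\pf Parametrize the curve at constant speed as $u+g(s)$, $0\le s\le t$, and
start $W$ and $Y$ at $0$. For $\eta\in(0,\eps)$, let $A$ be the set of
paths that stay in $B(0,\eps)$ during $[0,t]$ and lie in $B(0,\eta)$ at
time $t$. Put $Z=\frac12\int_0^tg'(s)\cdot dW_s$. Since
$\int_0^t|g'|^2ds=l^2/t$, the Cameron--Martin formula, applied to $W$
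conditionally on $Y$, gives
$$
\P_0(X-g\in A)=e^{-l^2/(4t)}\,\E_0\left[e^{-Z};\,X\in A\right].
$$
The map $(W,Y)\mapsto(-W,-Y)$ preserves the law and the event $\{X\in A\}$,
and it changes the sign of $Z$. So $e^{-Z}$ may be replaced by
$\cosh Z\ge1$. If $X-g\in A$, then $u+X$ stays in $D$ during $[0,t]$ and
ends in $B(v,\eta)$. Hence
$$
\int_{B(v,\eta)}p_D(t,u,z)\,dz\ge
e^{-l^2/(4t)}\int_{B(0,\eta)}p_{B(0,\eps)}(t,0,z)\,dz.
$$
Dividing by $|B(0,\eta)|$ and letting $\eta\to0$, we get
$p_D(t,u,v)\ge e^{-l^2/(4t)}p_{B(0,\eps)}(t,0,0)$. By the Cauchy--Schwarz
inequality,
$$
p_{B(0,\eps)}(t,0,0)=\int p_{B(0,\eps)}(t/2,0,z)^2\,dz
\ge\frac{\P_0(\tau_{B(0,\eps)}>t/2)^2}{|B(0,\eps)|}.
$$
Scaling with $r=\eps$ does not increase $a$, so Lemma \ref{l:hopf} bounds
the last probability below by $C_4(t/(2\eps^2))$. \qed

Let $D$ be normalized and $x\in D$. Put $x^*=x$ if $\delta_D(x)\ge1$.
Otherwise put $x^*=Q+n_Q$, where $Q$ is a boundary point nearest to $x$. In
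both cases
$$
B_x:=B(x^*,1)\subset D\qquad\hbox{and}\qquad 1-|x-x^*|=\Psi(x).
$$

\begin{lemma}\label{l:centers}
If $D$ is normalized, $x,y\in D$ and $|x-y|\le1/10$, then $|x^*-y^*|\le1$.
\end{lemma}

\pf This is trivial if $\delta_D(x)\wedge\delta_D(y)\ge1$, so we may assume
that $\delta_D(x)<1$ and $x^*=Q+n_Q$. Since $\Psi$ is $1$-Lipschitz,
$$
|y^*-Q|\le(1-\Psi(y))+|y-x|+\Psi(x)\le6/5.
$$
The balls $B_y$ and $B(Q-n_Q,1)$ are disjoint, so $|y^*-Q+n_Q|\ge2$. By the
parallelogram law,
$|y^*-x^*|^2=2|y^*-Q|^2+2-|y^*-Q+n_Q|^2\le22/25$. \qed

\begin{thm}\label{t:low}
Let $D$ be normalized and $N\ge3$. There is $C_6=C_6(N,\lambda_0)>0$ such
that, for all $a\le a_1$ and $x,y\in D$,
$$
p_D(N,x,y)\ge C_6\,\Psi(x)\Psi(y)\,H_{50\lambda_0^2}(x,y).
$$
\end{thm}

\pf Suppose first that $x\sim y$. By \eqref{e:path}, there are points
$x=x_0,x_1,\dots,x_m=y$ in $D$ with $|x_i-x_{i+1}|\le1/10$ and
$m\le10\lambda_0|x-y|+1$. Let $\eps=\eps(1)$ be as in Lemma \ref{l:hopf},
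and take $u\in B(x^*,1-\eps)$ and $v\in B(y^*,1-\eps)$. By Lemma
\ref{l:centers}, the polygonal line through $u,x_0^*,\dots,x_m^*,v$ has
length at most $10\lambda_0|x-y|+3$, and each of its points is within
$1-\eps$ of some $x_i^*$. Its $\eps$-neighborhood therefore lies in $D$,
and Lemma \ref{l:tube} gives
$p_D(N-2,u,v)\ge c_1e^{-50\lambda_0^2|x-y|^2}$. By the semigroup property
and Lemma \ref{l:hopf},
\begin{align}
p_D(N,x,y)&\ge\int_{B(x^*,1-\eps)}\int_{B(y^*,1-\eps)}
p_{B_x}(1,x,u)\,p_D(N-2,u,v)\,p_{B_y}(1,v,y)\,dv\,du\nonumber\\
&\ge c_2\,\Psi(x)\Psi(y)\,e^{-50\lambda_0^2|x-y|^2}.\label{e:gauss}
\end{align}
If $|x-y|<5$, then $x\sim y$ by (G2), and \eqref{e:gauss} proves the
theorem because $H_b\le2$.

Now let $x,y\in D$ be any points with $|x-y|\ge5$. The balls
$B_x\subset B(x,2)$ and $B_y\subset B(y,2)$ are at positive distance, and
$J\ge c_3a^\alpha k(x-y)$ on $B_x\times B_y$. By \eqref{e:jump} with
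$U=B_x$ and $U'=B_y$, and by Lemma \ref{l:hopf} with $t=N$,
$$
p_D(N,x,y)\ge c_3a^\alpha k(x-y)\int_0^N\P_x(\tau_{B_x}>s)\,
\P_y(\tau_{B_y}>N-s)\,ds\ge c_4\,\Psi(x)\Psi(y)\,a^\alpha k(x-y).
$$
Together with \eqref{e:gauss}, this proves the theorem. \qed

\section{Upper bound estimate}\label{s:ub}

Put $\beta=1-\alpha/2$ and define
$$
\psi(s):=\int_0^{s\vee0}\exp\Big(-\frac d\beta\,r^\beta\Big)\,dr,
\qquad w(z):=\psi(|z|-1).
$$
The function $\psi$ is bounded, nondecreasing and $1$-Lipschitz, and it is
concave on $[0,\infty)$. The function $w$ is nonnegative, and it is smooth
in $\{|z|>1\}$.

\begin{lemma}\label{l:barrier}
There are $a_2\in(0,1]$ and $C_7>0$ such that $\sL w(z)\le-C_7$ whenever
$a\le a_2$ and $1<|z|\le2$.
\end{lemma}

\pf Let $s=|z|-1\in(0,1]$. Since $\psi''(s)=-d\,s^{-\alpha/2}\psi'(s)$,
$$
\Delta w(z)=\psi''(s)+\frac{d-1}{|z|}\psi'(s)
\le-s^{-\alpha/2}\psi'(s)\le-\psi'(1)s^{-\alpha/2}.
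$$
Let $S(\xi)=w(z+\xi)+w(z-\xi)-2w(z)$. If $|\xi|\le s$, then
$|z\pm\xi|\ge1$, and concavity gives
$$
S(\xi)\le\psi'(s)\big(|z+\xi|+|z-\xi|-2|z|\big)
\le2\sqrt{|z|^2+|\xi|^2}-2|z|\le|\xi|^2.
$$
If $|\xi|>s$, then $S(\xi)\le2(|\xi|\wedge\|\psi\|_\infty)$. In both cases
$S(\xi)\le c_1s^{-\alpha/2}(|\xi|^{1+\alpha/2}\wedge1)$. As
$1+\alpha/2>\alpha$, integration yields
$\Delta^{\alpha/2}w(z)\le c_2s^{-\alpha/2}$. Take $C_7=\psi'(1)/2$ and
choose $a_2$ with $c_2a_2^\alpha\le C_7$. \qed

The function $k$ is integrable, and one of $|v|$ and $|z-v|$ is always at
least $|z|/2$. Hence
\begin{equation}\label{e:kk}
k*k\le c\,k.
\end{equation}
The next lemma contains all the boundary analysis needed for the upper
bound.

\begin{lemma}\label{l:key}
Let $D$ be normalized, $a\le a_2$ and $x\in D$. There is a stopping time
$\sigma\le1\wedge\tau_D$ such that, for all $b>0$ and $y\in D$,
$$
\E_x\big[H_b(X_\sigma,y)\big]\le C_8\,\Psi(x)\,H_{b/2}(x,y),
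$$
where $C_8$ depends only on $b$.
\end{lemma}

\pf Let $\delta=\delta_D(x)$. If $\delta\ge1/2$, take $\sigma=0$. Otherwise
let $Q$ be a boundary point nearest to $x$, and place the origin at
$Q-(1+\delta)n_Q$. Then $|x|=1+2\delta<2$, and
$B(0,1+\delta)\subset D^c$ by (G1). Put $U=D\cap B(0,2)$ and
$\sigma=1\wedge\tau_U$. The function $w$ is smooth near $\overline U$, so
\eqref{e:dynkin} and Lemma \ref{l:barrier} give
$$
\E_x[w(X_\sigma)]+C_7\,\E_x[\sigma]\le w(x)\le2\delta.
$$
If $X_\sigma\in D$, then $\sigma=1$ or $|X_\sigma|\ge2$, and in the second
case $w(X_\sigma)\ge\psi(1)$. Therefore
\begin{equation}\label{e:exit}
\E_x[\sigma]\le c_1\delta\qquad\hbox{and}\qquad
\P_x(X_\sigma\in D)\le c_1\delta.
\end{equation}

Let $v\in D$ with $|v-x|<5$. Then $v\sim x$ by (G2). Also
$|v-y|^2\ge\frac12|x-y|^2-25$ and $k(v-y)\le6^{d+\alpha}k(x-y)$. Thus
$H_b(v,y)\le c_2H_{b/2}(x,y)$. Since $H_b(\cdot,y)$ vanishes outside $D$,
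\eqref{e:exit} gives
$$
\E_x\big[H_b(X_\sigma,y);\,|X_\sigma-x|<5\big]\le c_1c_2\,\delta\,H_{b/2}(x,y).
$$
Since $U\subset B(x,4)$, the event $|X_\sigma-x|\ge5$ requires a jump at
time $\sigma$, and $J(u,v)\le c_3a^\alpha k(x-v)$ for $u\in U$ and
$|v-x|\ge5$. Moreover $H_b(v,y)\le c_4k(v-y)$ for all $v$. By
\eqref{e:levy}, \eqref{e:kk} and \eqref{e:exit},
$$
\E_x\big[H_b(X_\sigma,y);\,|X_\sigma-x|\ge5\big]
\le c_3c_4\,a^\alpha\,\E_x[\sigma]\,(k*k)(x-y)\le c_5\,\delta\,a^\alpha k(x-y).
$$
Adding the last two displays proves the lemma. \qed

\begin{thm}\label{t:up}
Let $D$ be normalized and $N\ge3$. There is $C_9=C_9(N)$ such that, for all
$a\le a_2$ and $x,y\in D$,
$$
p_D(N,x,y)\le C_9\,\Psi(x)\Psi(y)\,H_{1/(64N)}(x,y).
$$
\end{thm}

\pf Let $b=1/(16N)$. We first show that
\begin{equation}\label{e:interior}
p_D(t,x,y)\le c_1H_b(x,y)\qquad\hbox{for }1\le t\le N.
\end{equation}
The density $p_t$ is the convolution of $(4\pi t)^{-d/2}e^{-|z|^2/(4t)}$
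with $q_t$, so $p_t\le1$. In the convolution integral at $z$, one of the
two arguments has length at least $|z|/2$. By \eqref{e:stable}, this gives
$p_t(z)\le e^{-b|z|^2}+c_2a^\alpha|z|^{-d-\alpha}$. Using the first bound
for $|z|<1$ and the second for $|z|\ge1$, we obtain
$$
p_t(z)\le c_3\big(e^{-b|z|^2}+a^\alpha k(z)\big)\le c_4k(z).
$$
This proves \eqref{e:interior} when $x\sim y$. When $x\not\sim y$, apply
\eqref{e:jump} with $U=D(x)$ and $U'=D\setminus U$. By (G2),
$J(u,v)\le c_5a^\alpha k(u-v)$ on $U\times U'$. Since convolution is
commutative,
$$
p_D(t,x,y)\le c_5a^\alpha\int_0^t(p_s*k*p_{t-s})(y-x)\,ds
=c_5a^\alpha t\,(p_t*k)(y-x)\le c_6a^\alpha k(x-y),
$$
where the last step uses \eqref{e:kk}. So \eqref{e:interior} holds in all
cases.

Let $\sigma$ be the stopping time that Lemma \ref{l:key} attaches to $x$.
For $t\ge2$, the strong Markov property gives
\begin{equation}\label{e:markov}
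p_D(t,x,y)=\E_x\big[p_D(t-\sigma,X_\sigma,y)\big].
\end{equation}
Both sides are continuous in $y\in D$, because $t-\sigma\ge1$. Inserting
\eqref{e:interior} into \eqref{e:markov} and using Lemma \ref{l:key}, we
get $p_D(t,x,y)\le c_7\Psi(x)H_{b/2}(x,y)$ for $2\le t\le N$ and all
$x,y\in D$. By symmetry,
$$
p_D(t,v,y)\le c_7\Psi(y)H_{b/2}(v,y)\qquad\hbox{for }2\le t\le N,\
v\in\bR^d,\ y\in D.
$$
Inserting this into \eqref{e:markov} with $t=N$ and using Lemma \ref{l:key}
again, we get $p_D(N,x,y)\le c_8\Psi(x)\Psi(y)H_{b/4}(x,y)$. \qed

\noindent{\bf Proof of Theorem \ref{t:main}(i).}
Choose $N=N(\rho,M,T)\ge3$ so large that
$$
\rho\sqrt{N/T}\ge5\qquad\hbox{and}\qquad
M(T/N)^{(2-\alpha)/(2\alpha)}\le a_1\wedge a_2.
$$
Given $t\le T$, apply \eqref{e:scaling} with $r=\sqrt{t/N}$. The function
$h^a_C$ obeys the same scaling identity as $p^a_D$, and $\lambda_0$ is
unchanged. We may therefore assume that $t=N$, that $D$ is normalized, and
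that $a\le a_1\wedge a_2$. Then
$$
h^a_b(N,x,y)\asymp\Psi(x)\Psi(y)H_b(x,y),
$$
with constants depending only on $N$ and $b$. Indeed, for $|x-y|\ge1$ the
two sides are comparable term by term. For $|x-y|<1$ we have $x\sim y$, and
both sides are comparable to $\Psi(x)\Psi(y)$. Theorems \ref{t:low} and
\ref{t:up} now give (i) with $C_2=(50\lambda_0^2)\vee(64N)$. \qed

\section{Large time estimates}\label{s:l}

In this section $D$ is bounded, and constants may depend on
$R,\Lambda,\lambda_0,M,T$ and the diameter of $D$. Write $\delta=\delta_D$
and $\lambda_V=\lambda_1^{a,V}$. Let $P^V_t$ be the self-adjoint operator
on $L^2(V)$ with kernel $p_V(t,\cdot,\cdot)$, and let $P^V_0$ be the
identity. By the spectral theorem, $\|P^V_t\|=e^{-t\lambda_V}$.

Each component $U$ of $D$ inherits (G1), (G2) and \eqref{e:path}, and
$\delta_U=\delta$ on $U$. So Theorem \ref{t:main}(i) applies to $U$ as
well. Since $U$ contains a ball of radius $\rho$, we have
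$\|\delta\|_{L^2(U)}\asymp1$.

\medskip\noindent{\bf Proof of Theorem \ref{t:main}(ii) and (iii).}
(ii) Let $U$ be a component of $D$. By (i),
$p_U(T/2,x,y)\asymp\delta(x)\delta(y)$ on $U\times U$. For $t\ge T$, the
semigroup property gives
\begin{equation}\label{e:rank}
p_U(t,x,y)=\big\langle p_U(T/2,x,\cdot),\,P^U_{t-T}\,p_U(T/2,\cdot,y)\big\rangle
\asymp m(t)\,\delta(x)\delta(y),
\end{equation}
where $m(t)=\langle\delta,P^U_{t-T}\delta\rangle$ and the inner product is
that of $L^2(U)$. The norm of an operator with a nonnegative kernel
increases with the kernel, and the kernel $\delta(x)\delta(y)$ has norm
$\|\delta\|^2_{L^2(U)}\asymp1$. Taking norms in \eqref{e:rank}, we find
that $m(t)\asymp e^{-t\lambda_U}$. Thus
\begin{equation}\label{e:comp}
p_U(t,x,y)\asymp e^{-t\lambda_U}\delta(x)\delta(y)
\qquad\hbox{for }t\ge T,\ x,y\in U.
\end{equation}
This proves (ii).

\medskip
(iii) We have $e^{-T\lambda_U}\asymp m(T)\asymp1$, and
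$\lambda_D\le\lambda_U$ because $p_U\le p_D$. Hence
$\lambda_D\le\lambda_U\le c_1$ for every component $U$. By (i),
$p_D(T/2,x,y)\le c_2\delta(x)\delta(y)$ on $D\times D$. The identity in
\eqref{e:rank}, written for $D$, therefore gives
\begin{equation}\label{e:all}
p_D(t,x,y)\le c_2^2\,\|\delta\|^2_{L^2(D)}\,e^{-(t-T)\lambda_D}\delta(x)\delta(y)
\le c_3e^{-t\lambda_D}\delta(x)\delta(y)\qquad\hbox{for }t\ge T.
\end{equation}

Next, for all $s>0$ and $x\in D$,
\begin{equation}\label{e:surv}
c_4e^{-s\lambda_{D(x)}}\delta(x)\le\P_x(\tau_{D(x)}>s)\le\P_x(\tau_D>s)
\le c_5(1+s^{-1/2})e^{-s\lambda_D}\delta(x).
\end{equation}
For $s\ge T$, integrate \eqref{e:comp} and \eqref{e:all} in $y$. For $s<T$
the exponentials are comparable to $1$. The lower bound then follows from
the case $s=T$ by monotonicity. The upper bound follows by integrating (i):
splitting at $|x-y|=\sqrt s$ shows that the last factor of
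$h^a_{1/C_2}(s,x,y)$ has integral at most $c(1+M^\alpha T^{1-\alpha/2})$.

Fix $t\ge T$ and $x,y\in D$. Put $U=D(x)$ and $I=p_D(t,x,y)-p_U(t,x,y)$. By
(G2) and the boundedness of $D$, we have $J\asymp a^\alpha$ on
$U\times(D\setminus U)$. So \eqref{e:jump} and symmetry give
\begin{equation}\label{e:I}
I\asymp a^\alpha\int_0^t\P_x(\tau_U>s)\,
\P_y\big(\tau_D>t-s,\ X_{t-s}\notin U\big)\,ds.
\end{equation}
Note that
$$
\int_0^t(1+s^{-1/2})(1+(t-s)^{-1/2})\,ds=t+4\sqrt t+\pi\le c_6t.
$$
Hence \eqref{e:surv} yields
$I\le c_7a^\alpha t\,e^{-t\lambda_D}\delta(x)\delta(y)$. Since also
$I\le p_D(t,x,y)$, we conclude from \eqref{e:all} that
$$
0\le I\le c_8\big(1\wedge(a^\alpha t)\big)e^{-t\lambda_D}\delta(x)\delta(y).
$$
If $y\in U$, this and \eqref{e:comp} prove (a). If $y\notin U$, then
$I=p_D(t,x,y)$, and we have the upper bound in (b). In that case the second
probability in \eqref{e:I} is at least $\P_y(\tau_{D(y)}>t-s)$, so
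\eqref{e:surv} gives
$$
I\ge c_9a^\alpha\delta(x)\delta(y)
\int_0^te^{-s\lambda_{D(x)}-(t-s)\lambda_{D(y)}}\,ds
\ge c_9a^\alpha t\,e^{-t(\lambda_{D(x)}\vee\lambda_{D(y)})}\delta(x)\delta(y).
$$
This is the lower bound in (b). \qed

\begin{remark}\rm
The term $s^{-1/2}$ in \eqref{e:surv} cannot be dropped, since
$\P_x(\tau_D>s)\to1$ as $s\to0$. It is missing from the corresponding
bounds in Section 4 of the February 2010 arXiv version of \cite{CKS}. As
the computation above shows, it is integrable and does not affect the
theorem.
\end{remark}

\end{document}
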